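# The centre of the modular affine vertex algebra at every level

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arakawa and Wang proved that the Wakimoto homomorphism in characteristic $p$ preserves $p$-centres. We show that it preserves and detects the whole centre, and we compute that centre. The computation covers every level and every odd very good prime, for both the affine vertex algebra and the completed enveloping algebra. At non-critical level the centre is free over the $p$-centre, with new generators of conformal weights $pd_1,\dots,pd_r$. We also prove two statements expected by Dhillon and Losev.

## 1. Introduction

### Setting

Let $K$ be algebraically closed of characteristic $p$. Let $G$ be a simple, simply connected group over $K$ with Lie algebra $\mathfrak g$, rank $r$, fundamental degrees $d_1,\dots,d_r$, Coxeter number $h$ and dual Coxeter number $h^\vee$. **We assume that $p$ is odd and very good.** That is, $p>2$ always, $p\nmid n+1$ in type $A_n$, $p>3$ in exceptional types, and $p>5$ in type $E_8$. Every $p>h$ qualifies. The normalised invariant form identifies $S(\mathfrak g)$ with $K[\mathfrak g]$.

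Fix a level $k\in K$ and put
$$\varepsilon=k+h^\vee,\qquad \tau=\varepsilon^{p-1},\qquad \lambda=1-\tau .$$
The level is *critical* if $\varepsilon=0$. We have $\lambda=0$ exactly when $k\in\mathbb F_p$ is non-critical.

Let $V=V^k(\mathfrak g)$ be the universal affine vertex algebra, with divided translation operators $T^{(n)}$ and centre $\mathfrak z(V)$. Let $U$ be the enveloping algebra of $\hat{\mathfrak g}$ at level $k$. Let $\widetilde U=\varprojlim U/Ut^N\mathfrak g[t]$ be its completion, with centre $Z$. The elements $\iota(x_n)=x_n^p-(x^{[p]})_{pn}$ are central. Applied to the vacuum, they generate the *$p$-centre* $\mathfrak z_p\subset\mathfrak z(V)$.

For a commutative $K$-algebra $R$, an element $g\in G(R((t)))$ acts on currents by
$$\xi\mapsto \mathrm{Ad}(g)\xi+k\operatorname{Res}(g^{-1}g',\xi).$$
So the loop group $LG$ acts on $\widetilde U$ and the arc group $JG$ acts on $V$. The invariants $V^{JG}\subset\mathfrak z(V)$ and $\widetilde U^{LG}\subset Z$, taken over all $R$, are the *Harish-Chandra centres*.

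### Previous results

* Arakawa and Wang [AW] proved that the Wakimoto–Feigin–Frenkel homomorphism $\mathsf w:V\to\mathcal F=M\otimes\pi$ sends $p$-centre to $p$-centre. They conjectured that $\mathfrak z(V)$ is generated by $\mathfrak z_p$ and the Feigin–Frenkel centre at the critical level, and equals $\mathfrak z_p$ otherwise.
* Arakawa, Topley and Villarreal [ATV] proved the critical statement for classical types with $p>h$ and exceptional types with $p\gg0$. They expect it for all very good $p$. They disproved the non-critical statement by exhibiting one extra central element for $\mathfrak{sl}_2$ and $p=3$.
* Dhillon and Losev [DL] work with $p>h$, to which their methods also extend the critical statement. At non-critical level they identify $V^{JG}$, and the part of $\widetilde U^{LG}$ of finite PBW degree, with functions on opers. They expect that this part is dense in $\widetilde U^{LG}$, and that an analogue of Veldkamp's theorem holds for $k\notin\mathbb F_p$.

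To my knowledge, the full centre at non-critical level was not known even for $\mathfrak{sl}_2$.

### Results

**Theorem A.** *At every level, $\mathsf w$ is injective and the commutant of $\mathsf w(V)$ in $\mathcal F$ is $\mathfrak z(\mathcal F)$. Hence $\mathfrak z(V)=\mathsf w^{-1}(\mathfrak z(\mathcal F))$. Moreover $\mathsf w(V)=\bigcap_\alpha V^\alpha$, where $V^\alpha\subset\mathcal F$ is the subalgebra attached in §3 to the simple root $\alpha$.*

Let $\mathfrak h$ be a Cartan subalgebra with simple coroots $h_1,\dots,h_r$ and Weyl group $W$. Choose homogeneous generators $P_i$ of $K[\mathfrak g]^G\cong K[\mathfrak h]^W$, of degrees $d_i$ and defined over $\mathbb F_p$. Define $R_i\in K[\mathfrak g]^G$ by
$$R_i|_{\mathfrak h}=\sum_j h_j\,(\partial_jP_i)^p,\qquad \partial_j=\partial/\partial h_j .$$
The sum does not depend on the $\mathbb F_p$-basis $(h_j)$, so it is $W$-invariant. Its degree is $\tilde d_i=p(d_i-1)+1$. In $\mathcal A=\operatorname{gr}V=K[J\mathfrak g]$ put
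$$P_{i,n}=T^{(n)}P_i,\qquad Q_{i,n}=T^{(pn+p-1)}R_i\qquad(n\ge0).$$
A monomial is *restricted* if all its exponents are less than $p$.

**Theorem B.** *Let $k$ be non-critical. There are $C_1,\dots,C_r\in\mathfrak z(V)$, of conformal weights $pd_i$ and with symbols $Q_{i,0}$, such that:*

1. *$\mathfrak z(V)$ is a free $\mathfrak z_p$-module on the restricted monomials in the $T^{(pn)}C_i$, $n\geq 0$.*
2. *$Z$ is topologically generated by the $\iota(x_n)$ and the modes of the $C_i$.*

*At the critical level there are $S_i\in V^{JG}$ with symbols $P_i$. Then (1) holds with $T^{(n)}S_i$ in place of $T^{(pn)}C_i$, and (2) holds with $S_i$ in place of $C_i$.*

**Theorem C.** *Let $k$ be non-critical. There are $D_i\in V^{JG}$ with symbols $P_i^p$ such that:*

1. *$V^{JG}=K[T^{(pn)}D_i]$, and $\widetilde U^{LG}$ is topologically generated by the modes of the $D_i$. In particular, elements of finite PBW degree are dense in $\widetilde U^{LG}$.*
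2. *If $k\notin\mathbb F_p$, then $\mathfrak z(V)\cong\mathfrak z_p\otimes_{\mathfrak z_p^{JG}}V^{JG}$, and $Z$ is topologically generated by the $\iota(x_n)$ and $\widetilde U^{LG}$.*
3. *If $k\in\mathbb F_p$, then $V^{JG}\subset\mathfrak z_p\ne\mathfrak z(V)$.*

Theorem A extends the main theorem of [AW] from the $p$-centre to the whole centre. Theorem B shows that their non-critical conjecture fails for every $G$, $p$ and $k$ in our range, and gives the correct statement. It also proves the expectation of [ATV] for odd $p$. Theorem C proves both expectations of [DL], and shows that Veldkamp's theorem fails at exactly $p-1$ levels. For $p>h$, the description of $V^{JG}$ in Theorem C is due to [DL].

The reduction to rank one goes back to Feigin and Frenkel [FF, Fr]. Its use at non-critical level in characteristic $p$, including a version of the map $\Theta$ of §4, is due to [DL]. The codimension-two argument in Proposition 2.3 is of the kind used in [Sk, ATV]. Our proofs use no result of [ATV] or [DL].

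## 2. Invariant theory on jet schemes

Fix a maximal torus $H$, opposite Borel subgroups $HN_+$ and $B_-$, and a Chevalley basis $e_\beta$, $f_\beta=e_{-\beta}$, $h_j$. Write $h_\beta$ for the coroots. We use these standard facts for odd very good $p$; see [De] and [Ja, §§7, 13].

* The form is nondegenerate on $\mathfrak g$ and on $\mathfrak h$. Distinct positive roots are non-proportional on $\mathfrak h$. The $e_\alpha,f_\alpha$ with $\alpha$ simple generate $\mathfrak g$.
* Restriction $K[\mathfrak g]^G\to K[\mathfrak h]^W$ is an isomorphism, and this algebra is polynomial on generators of degrees $d_i$.
* The map $G/H\times\mathfrak h^{\rm reg}\to\mathfrak g^{\rm rs}$ onto the regular semisimple locus is an étale Galois cover with group $W$.

The Jacobian $\det(\partial_jP_i)$ is nonzero by separability. It is anti-invariant of degree $\sum(d_i-1)$, so it is a nonzero multiple of $\prod_{\beta>0}h_\beta$.

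For a simple root $\alpha$ let $\mathfrak l=\mathfrak h+Ke_\alpha+Kf_\alpha$. Let $u_1,\dots,u_{r-1}$ be an $\mathbb F_p$-rational basis of $\ker\alpha$, and put $s=h_\alpha^2+4e_\alpha f_\alpha$. Then
$$P_i|_{\mathfrak l}=\hat P_i(u,s),\qquad R_i|_{\mathfrak l}=\sum_ju_j\Big(\frac{\partial \hat P_i}{\partial u_j}\Big)^p+2s^{(p+1)/2}\Big(\frac{\partial\hat P_i}{\partial s}\Big)^p\tag{2.1}$$
for some polynomials $\hat P_i$. Indeed, these identities hold on $\mathfrak h$, whose conjugates are dense in $\mathfrak l$. On $\mathfrak h$ we have
$$\det\frac{\partial\hat P}{\partial(u,s)}\in K^\times\prod_{\beta>0,\ \beta\ne\alpha}h_\beta.\tag{2.2}$$
Call $\eta\in\mathfrak h$ *$\alpha$-generic* if $\alpha$ is the only positive root vanishing at $\eta$.

**Lemma 2.1.** *Each irreducible component of the hypersurface $\mathfrak g\setminus\mathfrak g^{\rm rs}$ contains $\eta$ and $\eta+e_\alpha$ for some simple $\alpha$ and some $\alpha$-generic $\eta$.*

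*Proof.* The component is $G$-stable, so it is defined by an invariant polynomial $f$. The restriction $f|_{\mathfrak h}$ is nonconstant, $W$-invariant and divides a product of roots. So it vanishes on $\ker\alpha$ for some simple $\alpha$. Finally, $f(\eta+e_\alpha)=f(\eta)$ by $H$-invariance. ∎

Write $J_mX$ for the scheme of $K[t]/t^m$-points of $X$, and $K[JX]=\bigcup_m K[J_mX]$.

**Lemma 2.2.** *Let $\tilde X\to X_\alpha\to X$ be finitely many factorisations of one map, through dominant, generically étale maps of smooth irreducible affine varieties. Suppose that $\bigcap K(X_\alpha)=K(X)$. Suppose also that the images of the étale loci of the maps $X_\alpha\to X$ cover $X$ outside codimension two. Then $\bigcap K[JX_\alpha]=K[JX]$ inside $K[J\tilde X]$.*

*Proof.* If $X'\to X$ is étale, then $J_mX'=X'\times_XJ_mX$. Hence
$$K(J_mX_\alpha)=K(X_\alpha)\otimes_{K(X)}K(J_mX),$$
and likewise for $\tilde X$. An element $F$ of the intersection therefore lies in $K(J_mX)$ for some $m$. By étale descent, $F$ is regular over the image of each étale locus. So it is regular outside codimension two on the smooth variety $J_mX$, hence everywhere. ∎

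We view $\mathcal A$ as functions of $A(t)\in\mathfrak g[[t]]$. Then $P_{i,n}$ is the coefficient of $t^n$ in $P_i(A(t))$, and $Q_{i,n}$ is the coefficient of $t^{pn+p-1}$ in $R_i(A(t))$.

**Proposition 2.3.** *The restricted monomials in the $P_{i,n}$ are linearly independent over $\mathcal A^p$, and so are those in the $Q_{i,n}$. Moreover:*

(a) *If $F\in\mathcal A$ is killed by $\mathfrak g[t]$, then $F\in\mathcal A^p[P_{i,n}]$.*

(b) *If $F$ is also killed by the vector fields $A\mapsto\partial_t\big(t^l\nabla P_i(A(t))\big)$ for all $i$ and $l\ge1$, then $F\in\mathcal A^p[Q_{i,n}]$.*

(c) *$\mathcal A^{JG}=K[P_{i,n}]$, and restriction to $J\mathfrak h$ is injective on this algebra. An invariant whose restriction is a $p$-th power lies in $K[P_{i,n}^p]$.*

*Proof.* Work on $J_m\mathfrak g$ with $m$ large and divisible by $p$. Consider the two families $\{P_{i,n}\}_{n<m}$ and $\{Q_{i,n}\}_{pn<m}$.

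*Step 1: each family has independent differentials outside codimension two.* Suppose $A(0)\in\mathfrak g^{\rm rs}$. Then $A=\mathrm{Ad}(g)\nu$ with $g\in G(K[[t]])$, $\nu\in\mathfrak h[[t]]$ and $\nu(0)$ regular. The variations at $\nu$ along $\mathfrak h[[t]]$ are
$$\delta P_i=\sum_j\partial_jP_i(\nu)\,\delta h_j,\qquad\delta R_i=\sum_j\partial_jP_i(\nu)^p\,\delta h_j.\tag{2.3}$$
Both matrices are invertible over $K[[t]]$, which gives independence at $A$.

Next take $A=\eta+e_\alpha+tf_\alpha$ with $\eta$ $\alpha$-generic. Then $s(A)\in K^\times t$. As $\delta A$ runs over $\mathfrak l[[t]]$, the vector $(\delta u,\delta s)$ runs over $K[[t]]^r$. By (2.1) and (2.2), $(\delta P_i)$ is an invertible matrix applied to $(\delta u,\delta s)$. Similarly, $(\delta R_i)$ is an invertible matrix applied to $(\delta u,s^{(p-1)/2}\delta s)$, so it takes every value in $t^{p-1}K[[t]]^r$. Both families are thus independent at $A$.

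The degeneracy loci therefore lie in the preimage of $\mathfrak g\setminus\mathfrak g^{\rm rs}$. By Lemma 2.1 they contain none of its components.

*Step 2: generically, $dF$ lies in the span of the relevant family.* At $A=\mathrm{Ad}(g)\nu$ as above, write
$$dF=\operatorname{Res}(\mathrm{Ad}(g)\phi,\,\cdot\,),\qquad \phi=\sum_{l=1}^m\phi_lt^{-l}.$$
Invariance says that $\phi$ annihilates $[\mathfrak g[[t]],\nu]=\bigoplus_\beta\mathfrak g_\beta[[t]]$. So all $\phi_l$ lie in $\mathfrak h$. Such covectors form a space of dimension $rm$, and the $dP_{i,n}$ are a basis of it.

In case (b), note that the $\nabla P_i(\nu)$ form a $K[[t]]$-basis of $\mathfrak h[[t]]$. So for every $\zeta\in t\mathfrak h[[t]]$, the covector $dF$ kills
$$\partial_t(\mathrm{Ad}(g)\zeta)=\mathrm{Ad}(g)(\zeta'+[g^{-1}g',\zeta]).$$
The bracket is orthogonal to $\mathfrak h$, so $\operatorname{Res}(\phi,\zeta')=0$. This means $\phi_l=0$ unless $p\mid l$. These covectors form a space of dimension $rm/p$. By (2.3) it contains the $dQ_{i,n}$, which are therefore a basis.

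*Step 3.* Let $q$ be the relevant family. Near a point where the $dq$ are independent, extend $q$ to étale coordinates. The restricted monomials in these coordinates form a basis of the local ring over its $p$-th powers. This gives the asserted linear independence.

By Step 2, the expansion of $F$ involves only $q$, say $F=\sum c_a^pq^a$. The $c_a$ are uniquely determined rational functions. By Step 1 they are regular outside codimension two, so they are polynomials. This proves (a) and (b).

If $F$ is $JG$-invariant, uniqueness shows that the $c_a$ in (a) are invariant. Induction on degree gives $F\in K[P_{i,n}]$. By (2.3), the restrictions of the $P_{i,n}$ to $J\mathfrak h$ have generically independent differentials. This gives the rest of (c). ∎

## 3. The Wakimoto homomorphism

### Definition over the integers

Choose coordinates $y_\beta$ ($\beta>0$) on $N_+$ over $\mathbb Z$, with $y_\beta$ of $H$-weight $-\beta$. As a vector space,
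$$\mathcal F=M\otimes\pi=K[a^*_{\beta,-n},a_{\beta,-n-1}]_{n\ge0}\otimes K[b_{j,-n-1}]_{n\ge0}.$$
The nonzero commutators are
$$[a_{\beta,m},a^*_{\beta,-m}]=1,\qquad[b_{i,m},b_{j,-m}]=m\varepsilon(h_i,h_j).$$
Extend $h_j\mapsto b_j$ linearly to $h\mapsto b^h$. The annihilation modes act by partial derivatives, so
$$\mathfrak z(\mathcal F)=K[a^p,(a^*)^p]\otimes K[b_{j,-n}^p,\ b_{j,-pn}]_{n\ge1}\quad\text{if }\varepsilon\ne0.\tag{3.1}$$
If $\varepsilon=0$, the second factor is replaced by $\pi$. Products in $\mathfrak z(\mathcal F)$ are ordinary polynomial products.

Filter $\mathcal F$ by *degree* in the variables $a$ and $b$. Then $\operatorname{gr}\mathcal F=K[JE]$, where $E=T^*N_+\times\mathfrak h\cong N_+\times\mathfrak b_-$. The elements of degree $0$ and conformal weight $1$ are the one-forms on $N_+$. Their $H$-weights are nonzero sums of negative roots.

The action of $x\in\mathfrak g$ on the big cell $N_+B_-$ gives a vector field $\xi_x$ on $N_+$. It also gives functions $g_j^x$, where $\sum_j g_j^x(n)h_j$ is the $\mathfrak h$-component of $\mathrm{Ad}(n^{-1})x$. We identify $\xi_x$ with its symbol, a polynomial in $a_0^*,a_{-1}$. Then $\xi_x+\sum g_j^xb_{j,-1}=\mu^*x$, where
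$$\mu:E\to\mathfrak g,\qquad(n,\eta)\mapsto\mathrm{Ad}(n)\eta.$$
The theorem of Feigin and Frenkel [Fr, Theorems 6.1.6 and 6.2.1] says that over $\mathbb C$, for every $k$, there is an $H$-equivariant homomorphism $\mathsf w:V\to\mathcal F$ with
$$\mathsf w(x_{-1}|0\rangle)=\mu^*x+\omega_x,\qquad\omega_x\text{ a one-form}.\tag{3.2}$$
It is stated there for Chevalley generators, and the general form follows by taking brackets. We abbreviate the left side to $\mathsf w(x)$. For $\mathfrak{sl}_2$,
$$\mathsf w(e)=a_{-1},\quad\mathsf w(h)=-2a_0^*a_{-1}+b_{-1},\quad\mathsf w(f)=-(a_0^*)^2a_{-1}+ka^*_{-1}+a_0^*b_{-1}.\tag{3.3}$$

*The coordinates may be changed freely.* Given other coordinates $y'_\beta$, consider the elements $y'_\beta$ and $\partial/\partial y'_\beta$ of $M$. They satisfy the same operator products as $a_\beta^*$ and $a_\beta$. Indeed, the only possible corrections are functions and one-forms of weight $\beta+\gamma$ with $\beta,\gamma>0$, and these vanish. We get a filtered endomorphism of $M$ that induces the coordinate change on $\operatorname{gr}M$. It is therefore an automorphism, and it preserves the shape of (3.2).

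*The map $\mathsf w$ is defined over $\mathbb Z[k]$.* For $\gamma>0$, weights force $\mathsf w(e_\gamma)=\xi_{e_\gamma}$. The relation $\mathsf w(e_\gamma)_{(1)}\mathsf w(x)=k(e_\gamma,x)$ becomes
$$\langle\xi_{e_\gamma},\omega_x\rangle=k(e_\gamma,x)-(\xi_{e_\gamma})_{(1)}\xi_x.$$
For $x$ in the Chevalley lattice, the last term lies in $\mathbb Z[N_+]$. The $\xi_{e_\gamma}$ frame the tangent bundle over $\mathbb Z$, so $\omega_x$ has coefficients in $\mathbb Z[k]$. The defining relations are polynomial in $k$ and hold for all complex $k$. So they hold over $\mathbb Z[k]$, and we specialise to $K$.

The map $\mu$ is generically étale. Hence $\operatorname{gr}\mathsf w=(J\mu)^*$ is injective, and $\operatorname{Frac}(\operatorname{gr}\mathcal F)$ is separable algebraic over $\operatorname{Frac}\mathcal A$. In particular, **$\mathsf w$ is injective and preserves degrees exactly**.

### Proof of Theorem A

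Fix a simple root $\alpha$. Let $\mathfrak p_-=\mathfrak l+\mathfrak b_-$, with group $P_-$, and let $N^\alpha\subset N_+$ be the unipotent radical of the opposite parabolic. Use coordinates adapted to $N_+=N^\alpha\cdot\exp(Ke_\alpha)$. Let $M^\alpha\subset M$ be generated by the $a_\beta,a^*_\beta$ with $\beta\ne\alpha$.

Formulas (3.3), applied to $a_\alpha,a^*_\alpha,b^{h_\alpha}$, define $\widehat{\mathfrak{sl}}_2$-currents $\mathsf e,\mathsf h,\mathsf f$ of level $\varepsilon_\alpha-2$, where
$$\varepsilon_\alpha=\tfrac12(h_\alpha,h_\alpha)\,\varepsilon,\qquad\text{so that }\varepsilon_\alpha^{p-1}=\tau.$$
Define $V^\alpha$ to be the vertex subalgebra generated by $M^\alpha$, by $\mathsf e,\mathsf h,\mathsf f$, and by the $b^h$ with $h\in\ker\alpha$.

By the rank one case of the preceding subsection, $\operatorname{gr}V^\alpha=K[JE_\alpha]$, where
$$E_\alpha=T^*N^\alpha\times\mathfrak l\cong N^\alpha\times\mathfrak p_-.$$
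The map $\mu$ is the composite of the rank one map $E\to E_\alpha$ and the map $\mu_\alpha(n,\eta)=\mathrm{Ad}(n)\eta$.

*We have $\mathsf w(V)\subset V^\alpha$.* The function $\mu_\alpha^*x$ is a vector field on $N^\alpha$ plus an element of $K[N^\alpha]\otimes\mathfrak l$. Substituting the above currents for $\mathfrak l$ gives an element $\hat x\in V^\alpha$. The difference $\mathsf w(x)-\hat x$ is a one-form with the same weight as $x$.

This difference vanishes for $x\in\mathfrak h$ and for positive root vectors. For $x=f_\beta$ with $\beta$ simple, it equals $c_\beta a^*_{\beta,-1}$ for a scalar $c_\beta$. This lies in $M^\alpha$ if $\beta\ne\alpha$.

For $\beta=\alpha$, write $\hat h_\alpha=h'+\mathsf h$ and $\hat f_\alpha=f'+\mathsf f$ with $h',f'\in M^\alpha$. Then
$$0=\mathsf w(h_\alpha)_{(1)}\mathsf w(f_\alpha)=h'_{(1)}f'-2c_\alpha a^*_{\alpha,0}.$$
Since $h'_{(1)}f'\in M^\alpha$, we get $c_\alpha=0$. So $V^\alpha$ contains the images of all Chevalley generators.

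*We have $\mathsf w(V)=\bigcap V^\alpha$.* We check the hypotheses of Lemma 2.2 for $E\to E_\alpha\to\mathfrak g$. The variety $E$ is birational over $\mathfrak g$ to $G/H\times\mathfrak h^{\rm reg}$. The map to $E_\alpha$ becomes $(gH,\nu)\mapsto(gP_-,\mathrm{Ad}(g)\nu)$, which is $s_\alpha$-invariant. Hence $\bigcap K(E_\alpha)=K(\mathfrak g)$.

The map $\mu_\alpha$ is étale at $(n,\eta)$ when $\operatorname{ad}\eta$ is invertible on $\mathfrak g/\mathfrak p_-$. This holds if $\eta$ is regular semisimple or $\alpha$-generic. The translates $N_+B_-w$ with $w\in W$ cover $G$, so $\mu(E)\supset\mathfrak g^{\rm rs}$. Together with Lemma 2.1, this gives the covering hypothesis.

So every element of $\bigcap V^\alpha$ has its symbol in $\operatorname{gr}\mathsf w(V)$. Subtract an element of $\mathsf w(V)$ with the same symbol and induct on degree.

*The commutant.* Suppose $v\in\mathcal F$ commutes with $\mathsf w(V)$ but is not central. Let $m$ be the least integer such that all $v_{(n)}$, $n\ge0$, raise degree by at most $m$. The induced operators of degree $m$ on $\operatorname{gr}\mathcal F$ are not all zero. In the identity
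$$v_{(n)}(u_{(-1)}u')=u_{(-1)}v_{(n)}u'+\sum_{j=0}^n\binom nj(v_{(j)}u)_{(n-1-j)}u',$$
the terms with $j<n$ have lower degree. So the induced operators are derivations. They vanish on $\mathcal A$, and hence on $\operatorname{gr}\mathcal F$ by separability. This is a contradiction.

Thus $\mathsf w(\mathfrak z(V))\subset\mathfrak z(\mathcal F)$. Conversely, $\mathsf w^{-1}(\mathfrak z(\mathcal F))\subset\mathfrak z(V)$ because $\mathsf w$ is injective. ∎

### Equivariance and the $p$-centre

For $v\in\mathfrak z(V)$, let $\mathrm{hc}(v)\in\pi=K[J\mathfrak h]$ be obtained from $\mathsf w(v)$ by setting $a=a^*=0$. On symbols this is restriction to $J\mathfrak h$. By Proposition 2.3(c), $\mathrm{hc}$ is injective on $V^{JG}$.

The group $JG$ acts on each conformal weight space through a smooth quotient $J_mG$. Its $K$-points are generated by the elements $\exp(c\,e_\beta t^n)$, so invariance can be tested on these.

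**Lemma 3.1.** (a) *If $\mathsf w(v)\in\pi$, then $v\in V^{JG}$.*

(b) *For $v\in\mathfrak z(V)$, $\alpha$ simple and $f\in R[[t]]^\times$, we have $\mathrm{hc}(\alpha^\vee(f)v)(\nu)=\mathrm{hc}(v)(\nu+\varepsilon h_\alpha f'/f)$.*

*Proof.* (a) For $\alpha$ simple, choose coordinates with $\mathsf w(e_\alpha)=a_{\alpha,-1}$. For $n\ge0$, the map $\mathsf w$ intertwines $\exp(c\,e_\alpha t^n)$ with the substitution
$$a^*_{\alpha,-n}\mapsto a^*_{\alpha,-n}+c.\tag{3.4}$$
This holds in characteristic zero by exponentiating. Both operators are defined over $\mathbb Z[k,c]$, so it holds over $K$.

Thus $v$ is fixed by these elements, and it has $H$-weight zero. It is therefore fixed by each simple root $SL_2$, hence by $G$, hence by all $\exp(c\,e_\beta t^n)$.

(b) Constant $f$ act through $H$-weights, so assume $f(0)=1$. In characteristic zero, $\exp(h_\alpha\otimes\log f)$ acts on $\mathcal F$ and fixes the vacuum. It conjugates $a_\beta(z)$, $a_\beta^*(z)$, $b^h(z)$ into
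$$f(z)^{\beta(h_\alpha)}a_\beta(z),\qquad f(z)^{-\beta(h_\alpha)}a^*_\beta(z),\qquad b^h(z)+\varepsilon(h_\alpha,h)f'(z)/f(z).$$
These formulas are integral in $k$ and the coefficients of $f$. So they define an operator over $R$ that $\mathsf w$ intertwines with $\alpha^\vee(f)$. It preserves the ideal of $\mathfrak z(\mathcal F)$ generated by the $a^p$ and $(a^*)^p$, and it acts on the quotient by the stated shift. ∎

For $P\in S(\mathfrak g_{\mathbb F_p})$, let $\iota(P)\in\mathfrak z_p$ be obtained by substituting $\iota(x_{-1})$ for each Chevalley basis vector $x$.

**Lemma 3.2.** *The algebra $\mathfrak z_p$ is $JG$-stable. If $k\in\mathbb F_p$, then $\iota(P_i)\in V^{JG}$.*

*Proof.* Extend $\iota$ $p$-semilinearly to $\mathfrak g[t^{\pm1}]$. Let $g=\exp(c\,e_\beta t^m)$ and let $x$ be a Chevalley basis vector. By Jacobson's formula, $g\cdot\iota(x_n)-\iota(\mathrm{Ad}(g)x_n)$ has degree at most $1$. It is central, so it is a scalar.

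By the gradings, this scalar vanishes unless $x_n=f_\beta t^{-m}$. In that case, semilinearity of $\iota$ in the $\mathfrak{sl}_2$ generated by $e_\beta t^m$ and $f_\beta t^{-m}$ shows that it equals
$$c^p\,m\,(e_\beta,f_\beta)\,(k^p-k).\tag{3.5}$$
So $\mathfrak z_p$ is stable, and for $k\in\mathbb F_p$ the semilinear isomorphism $\mathcal A\to\mathfrak z_p$ is equivariant. ∎

From [AW, §2.3] we use that $\mathfrak z_p$ is stable under the $T^{(n)}$, and that
$$Y(\iota(x),z)=\sum_n\iota(x_n)z^{-pn-p}.$$
We also use the analogous formulas there for $p$-th powers of free fields. The next lemma is essentially the main theorem of [AW], in the form we need.

**Lemma 3.3.** *Let $\varepsilon\ne0$, $x\in\mathfrak g_{\mathbb F_p}$ and $\bar b_j=b_{j,-1}^p-b_{j,-p}$. Then*
$$\mathsf w(\iota(x))=(\mu^*x)\big((a_0^*)^p,\,a_{-1}^p,\,\bar b\big)+\omega'_x,$$
*where $\omega'_x$ is a $K[(a_0^*)^p]$-linear combination of the $(a^*_{\beta,-1})^p$. For $\mathfrak{sl}_2$ we have $\omega'_e=\omega'_h=0$ and $\omega'_f=-\lambda\varepsilon(a^*_{-1})^p$.*

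*Proof.* By Theorem A, the left side lies in (3.1). It has conformal weight $p$ and symbol $(\mu^*x)^p$. So it equals $(\mu^*x)^p+\sum c_jb_{j,-p}+\omega'_x$ with $c_j\in K[N_+]^p$ and $\omega'_x$ as stated.

Let $\nu$ be a character of $H$, and let $\pi_\nu$ be the Fock module on which $b_{j,0}$ acts by $\nu_j=d\nu(h_j)\in\mathbb F_p$. Take the coefficient of $z^{-p}$ in the field of $\mathsf w(\iota(x))$. It shows that $\iota(x_0)$ acts on the top component $K[N_+]$ of $M\otimes\pi_\nu$ by $\sum_j((g_j^x)^p+c_j)\nu_j$.

This $\mathfrak g$-module consists of $B_-$-semi-invariant functions on the big cell, so it is restricted. As $\nu$ is arbitrary, $c_j=-(g_j^x)^p$.

For $\mathfrak{sl}_2$, weights show that $\omega'_e=\omega'_h=0$ and that $\omega'_f$ is a multiple of $(a^*_{-1})^p$. Apply $\exp(c\,et)$ and compare (3.4) with (3.5). The multiple is $k^p-k=-\lambda\varepsilon$. ∎

## 4. Construction of central elements

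For $\alpha$ simple put
$$\varphi_\alpha=\tfrac14(b^{h_\alpha}_{-1})^2-\tfrac12b^{h_\alpha}_{-2}.$$
Let $\mathcal M_\alpha$ be the subalgebra of the polynomial ring $K[b_{j,-n}]$ generated by all $T^{(n)}\varphi_\alpha$ and all $b^h_{-n}$ with $h\in\ker\alpha$.

We use one more result in characteristic zero [FF], [Fr, Chapter 8]. Over $\mathbb C$, the intersection $\bigcap\mathcal M_\alpha$ is the classical $W$-algebra of the Langlands dual Lie algebra. It is a polynomial algebra on generators of conformal weights $d_i+n$, $n\ge0$.

**Lemma 4.1.** *Over $K$ there are $w_i\in\bigcap\mathcal M_\alpha$ of conformal weight $d_i$ with leading term $P_i(b_{-1})$.*

*Proof.* The leading terms of the generators of $\mathcal M_\alpha$ freely generate $K[J(\mathfrak h/s_\alpha)]$. So in each conformal weight, monomials in these generators form a basis of $\mathcal M_\alpha$, over $K$ as well as over $\mathbb C$. The dimension of the intersection is then the nullity of a matrix over $\mathbb Z[1/2]$. It is therefore at least as large over $K$ as over $\mathbb C$.

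By (2.2), Lemma 2.2 applies to $\mathfrak h\to\mathfrak h/s_\alpha\to\mathfrak h/W$. It gives $\operatorname{gr}\bigcap\mathcal M_\alpha\subset K[J(\mathfrak h/W)]$. The right side has the same Hilbert series as the complex intersection, so equality holds. ∎

A direct computation from (3.3) gives, for $\mathfrak{sl}_2$,
$$\mathsf w(S)=\varepsilon\,a_{-1}a^*_{-1}+\varphi,\qquad S=\big(\tfrac14h_{-1}^2+e_{-1}f_{-1}-\tfrac12h_{-2}\big)|0\rangle.\tag{4.1}$$
At the critical level this shows $\mathcal M_\alpha\subset V^\alpha$. By Theorem A and Lemma 3.1(a), there are $S_i\in V^{JG}$ with $\mathsf w(S_i)=w_i$. They have conformal weights $d_i$ and symbols $P_i$.

For the rest of this section let $\varepsilon\ne0$. Put $\psi_{j,n}=b_{j,n}^p-\tau b_{j,pn}$, and define a $K$-algebra homomorphism
$$\Theta:K[b_{j,-n}]\to\mathfrak z(\pi),\qquad b_{j,-n}\mapsto\lambda^{n-1}\psi_{j,-n}\qquad(\lambda^0=1).$$
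Lucas' theorem gives
$$\sum_mz^mT^{(m)}\psi_{j,-n}=\sum_m\binom{n-1+m}{m}\psi_{j,-n-m}z^{pm}.$$
Therefore
$$\Theta\, T^{(m)}=\lambda^mT^{(pm)}\Theta.\tag{4.2}$$

**Lemma 4.2.** *For $\mathfrak{sl}_2$ and $P=\frac14h^2+ef$, we have $\mathsf w\big(\lambda\,S_{(-1)}^p|0\rangle+\tau\,\iota(P)\big)=\Theta(\varphi)$.*

*Proof.* For a derivation $\theta$ and a multiplication operator $q$, Jacobson's formula gives $(q+\theta)^p\cdot1=q^p+\theta^{p-1}(q)$. Define a derivation $\theta$ by
$$\theta a_{-n}=na_{-n-2},\qquad\theta a^*_{-n}=(n+2)a^*_{-n-2},\qquad\theta b_{-n}=nb_{-n-2}.$$
By (4.1), $\mathsf w(S)_{(-1)}$ is the sum of two commuting operators. They are $\varepsilon(a_{-1}a^*_{-1}+\theta)$ on $M$ and $\varphi+\varepsilon\theta$ on $\pi$.

Put $m=(p-1)/2$. Then $\theta^ja_{-1}=\theta^jb_{-1}=0$ for $j>m$, and $\theta^ja^*_{-1}=0$ for $j\ge m$. The Leibniz rule and Wilson's theorem give
$$\theta^{p-1}(a_{-1}a^*_{-1})=0,\qquad\theta^{p-1}b_{-2}=-b_{-2p},$$
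$$\theta^{p-1}(b_{-1}^2)=\binom{p-1}{m}\big((p-2)!!\big)^2b_{-p}^2=-b_{-p}^2.$$
Hence
$$\mathsf w(S_{(-1)}^p|0\rangle)=\varepsilon\tau(a_{-1}a^*_{-1})^p+\tfrac14(b_{-1}^{2p}-\tau b_{-p}^2)-\tfrac12\psi_{-2}.$$
Lemma 3.3 gives
$$\mathsf w(\iota(P))=-\lambda\varepsilon(a_{-1}a^*_{-1})^p+\tfrac14(b_{-1}^p-b_{-p})^2.$$
Since $\lambda+\tau=1$, the stated combination equals $\frac14\psi_{-1}^2-\frac12\lambda\psi_{-2}=\Theta(\varphi)$. ∎

Apply Lemma 4.2 to the currents $\mathsf e,\mathsf h,\mathsf f$ in $V^\alpha$. The constants $\tau,\lambda$ are unchanged, because $\varepsilon_\alpha^{p-1}=\tau$. With (4.2), this gives $\Theta(\mathcal M_\alpha)\subset V^\alpha$. By Theorem A and Lemma 3.1(a), there are unique $D_i\in V^{JG}$ with
$$\mathsf w(D_i)=\Theta(w_i).$$
They have conformal weights $pd_i$ and symbols $P_i^p$.

Identify $V$ at all levels with the vector space $U(t^{-1}\mathfrak g[t^{-1}])$.

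**Proposition 4.3.** *The expression*
$$C_i=\frac{D_i-\iota(P_i)}{1-(k+h^\vee)^{p-1}}$$
*is a polynomial in $k$. At every non-critical level its value is central, of conformal weight $pd_i$, with symbol $Q_{i,0}$.*

*Proof.* In conformal weight $pd_i$ and $H$-weight $0$, the map $\mathsf w$ is a finite matrix over $K[k]$ that is injective at every $k$. So it has a left inverse over $K[k]$. Since $\Theta(w_i)$ is polynomial in $k$, so is $D_i$.

Suppose $\lambda=0$. Then $\mathrm{hc}(D_i)=\Theta(w_i)=P_i(\bar b)$, which equals $\mathrm{hc}(\iota(P_i))$ by Lemma 3.3. Both $D_i$ and $\iota(P_i)$ lie in $V^{JG}$ by Lemma 3.2, so they are equal. The roots of $\lambda$ are simple, so $C_i$ is a polynomial in $k$.

Now suppose $k\notin\mathbb F_p$, and compute modulo terms of degree at most $p(d_i-1)$. We have
$$\mu^*P_i=P_i(b_{-1}),\qquad(J\mu)^*Q_{i,0}=\sum_j\partial_jP_i(b_{-1})^p\,b_{j,-p}.$$
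Taylor expansion and Lemma 3.3 give
$$\mathsf w(D_i)\equiv P_i(\psi_{-1})\equiv P_i(b_{-1})^p-\tau\,(J\mu)^*Q_{i,0},$$
$$\mathsf w(\iota(P_i))\equiv P_i(\bar b)\equiv P_i(b_{-1})^p-(J\mu)^*Q_{i,0}.$$
So $\mathsf w(C_i)\equiv(J\mu)^*Q_{i,0}$. Since $\mathsf w$ preserves degrees, $C_i$ has degree $\tilde d_i$ and symbol $Q_{i,0}$. It is central because $D_i$ and $\iota(P_i)$ are.

Centrality, the degree bound and the value of the symbol are polynomial identities in $k$. They hold for infinitely many $k$, hence for all $k$. ∎

For $\mathfrak{sl}_2$ we obtain $C=S_{(-1)}^p|0\rangle-\iota(P)$, with symbol $2\,T^{(p-1)}P^{(p+1)/2}$. For $p=3$ this is proportional to the symbol of the element found in [ATV].

## 5. Proof of Theorem B

Fix $N\ge0$ divisible by $p$. Let $\mathbb U_N=U/Ut^N\mathfrak g[t]$, with generator $v_N$. Thus $\mathbb U_0=V$. Identify $\operatorname{gr}\mathbb U_N=K[x_n:n<N]$ with $\mathcal A$ by
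$$x_n\mapsto\operatorname{Res}t^n\big(x,\,t^{-N}A(t)\big).$$

If $v\in V$ has degree $e$, then $v_{(m)}$ raises degree on $\mathbb U_N$ by at most $e$. On $\operatorname{gr}\mathbb U_N$ it multiplies by $\operatorname{Res}t^m\sigma(t)$, where $\sigma(t)$ is the symbol of $v$ evaluated, as a differential polynomial, on $t^{-N}A(t)$. Since $\partial_t^{(p-1)}$ commutes with $t^{-N}$, we get the following symbols for $n\ge0$:
$$\begin{aligned}\iota(x_{N-n-1})&\mapsto x_{-n-1}^p,&(S_i)_{(Nd_i-n-1)}&\mapsto P_{i,n},\\ (C_i)_{(N\tilde d_i-pn-1)}&\mapsto Q_{i,n},&(D_i)_{(Npd_i-pn-1)}&\mapsto P_{i,n}^p.\end{aligned}\tag{5.1}$$

**Proposition 5.1.** *Let $\zeta\in Z$, and let $F$ be the symbol of $\zeta v_N$. Then $F\in\mathcal A^p[P_{i,n}]$. If $\varepsilon\ne0$, then $F\in\mathcal A^p[Q_{i,n}]$.*

*Proof.* Suppose $y\in\widetilde U$ and $t^N\mathfrak g[t]$ kills $yv_N$. Then $\operatorname{ad}y:uv_N\mapsto[y,u]v_N$ is a well-defined operator on $\mathbb U_N$, and it kills $\zeta v_N$. Taking $y\in\mathfrak g[t]$ shows that $F$ is $\mathfrak g[t]$-invariant. Proposition 2.3(a) gives the first claim.

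Let $\varepsilon\ne0$. Regard the critical vector $S=S_i$ as an element of $V$ at level $k$, and put $d=d_i$, $P=P_i$. The action of $x_0$ does not depend on $k$. The action of $x_1$ differs from the critical one by $\varepsilon$ times the derivation $y_{-n}\mapsto\delta_{n,1}(x,y)$. Hence:

* $x_0S=0$;
* $x_1S$ has degree at most $d-1$, and its part of that degree is $\varepsilon(x,\nabla P)$;
* for $l\ge2$, the vector $x_lS$ has conformal weight $d-l$, so its degree is at most $d-2$.

The commutator formula reads
$$[x_n,S_{(j)}]=\sum_{l\ge1}\binom nl(x_lS)_{(n+j-l)}.\tag{5.2}$$

Let $j\ge N(d-2)+1$. We claim that $t^N\mathfrak g[t]$ kills $S_{(j)}v_N$. For $N=0$ this vector is zero.

For $N>0$, the ideal $t^N\mathfrak g[t]$ of $\mathfrak g[t]$ kills $U(\mathfrak g[t])v_N$. So in a normally ordered product applied to $v_N$, each factor $\partial^{(m-1)}x(z)$ contributes a pole of order at most $N+m-1\le Nm$. Thus $v_{(q)}v_N=0$ whenever $v$ has conformal weight $\Delta$ and $q\ge N\Delta$. For $n\ge N$ and $l\ge1$ we have
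$$n+j-l\ge N(d-1)+1-l\ge N(d-l).$$
So every term of (5.2) kills $v_N$, which proves the claim.

By (5.2), $\operatorname{ad}S_{(j)}$ raises degree by at most $d-2$. On $\operatorname{gr}\mathbb U_N$ it induces the derivation
$$x_n\mapsto-n\varepsilon\operatorname{Res}t^{n+j-1}\big(x,\nabla P(t^{-N}A)\big)=\varepsilon\operatorname{Res}t^n\Big(x,\partial_t\big(t^j\nabla P(t^{-N}A)\big)\Big).$$
Since $p\mid N$, this is $\varepsilon$ times the vector field $A\mapsto\partial_t(t^{j-N(d-2)}\nabla P(A))$. It kills $F$, and the exponent $j-N(d-2)$ takes every value $\ge1$. Now apply Proposition 2.3(b). ∎

Let $Z'\subset Z$ be generated by the $\iota(x_n)$ and the modes of the $C_i$. At the critical level use the modes of the $S_i$ instead. By Proposition 5.1 and (5.1), every element of $Zv_N$ has the same symbol as an element of $Z'v_N$. Induction on degree gives $Zv_N=Z'v_N$. This holds for all $N$ divisible by $p$, which proves (2).

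Now take $N=0$. Every $v\in\mathfrak z(V)$ equals $v_{(-1)}|0\rangle$ with $v_{(-1)}\in Z$. So $\operatorname{gr}\mathfrak z(V)$ equals $\mathcal A^p[Q_{i,n}]$ at non-critical level, and $\mathcal A^p[P_{i,n}]$ at the critical level. By Proposition 2.3, this algebra is free over $\mathcal A^p=\operatorname{gr}\mathfrak z_p$ on the restricted monomials. Lifting this basis proves (1). ∎

## 6. Proof of Theorem C

Let $\varepsilon\ne0$. For $g\in G(R((t)))$ put $g_z(t)=g(z+t)\in G\big(R((z))[[t]]\big)$. Then
$$g\cdot Y(v,z)=Y(g_zv,z).\tag{6.1}$$
For $v=x_{-1}|0\rangle$ this is the definition of the action. The general case follows by induction on PBW length from the Borcherds identity. In particular, the modes of any element of $V^{JG}$ lie in $\widetilde U^{LG}$.

**Proposition 6.1.** *Let $\zeta\in\widetilde U^{LG}$ and $p\mid N$. The symbol $F$ of $\zeta v_N$ lies in $K[P_{i,n}^p]$.*

*Proof.* The symbol $F$ is $JG$-invariant. By Proposition 2.3(c), it suffices to show that $F|_{J\mathfrak h}$ is a $p$-th power.

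*Step 1: extending $\mathrm{hc}$ to $Z$.* Let $\mathcal F_N$ be the free field module generated by a vector $\mathbf 1_N$, subject to
$$a_n\mathbf 1_N=b_n\mathbf 1_N=0\quad(n\ge N),\qquad a^*_n\mathbf 1_N=0\quad(n>0).$$
By (3.2), $t^N\mathfrak g[t]$ kills $\mathbf 1_N$. So there is a filtered map $\mathbb U_N\to\mathcal F_N$, which on symbols is pullback by $\mu$.

Let $\zeta'\in Z$. By Theorems A and B and by (3.1), $\zeta'\mathbf 1_N$ is a polynomial in the central modes $a_n^p$, $(a^*_n)^p$, $b_{j,n}^p$, $b_{j,pn}$ applied to $\mathbf 1_N$. Setting $a=a^*=0$ gives an algebra homomorphism
$$\chi_N:Z\to K[b_{j,n}:n<N]=K\big[t^{-N}\mathfrak h[[t]]\big].$$
The leading term of $\chi_N(\zeta)$ is $F|_{J\mathfrak h}$, since this restriction is nonzero when $F$ is.

The $\chi_N$ are compatible as $N$ grows. So each $\nu\in\mathfrak h\otimes R((t))$ defines a continuous $R$-linear character $\chi^\nu$ of $\varprojlim(Zv_N\otimes R)$. For $v\in\mathfrak z(V)$ it satisfies
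$$\chi^\nu(Y(v,z))=\mathrm{hc}(v)\big(\nu(z+t)\big).$$

*Step 2: invariance.* Let $g=\alpha^\vee(f)$ with $f\in R((t))^\times$. By (6.1) and Lemma 3.1(b),
$$\chi^\nu\circ g=\chi^{\nu+\varepsilon h_\alpha f'/f}$$
on the modes of elements of $\mathfrak z(V)$. By Theorem B these modes topologically generate $Z$, so the identity holds on $Z$. Hence $\chi_N(\zeta)$ is invariant under translation by $\varepsilon h_\alpha f'/f$, whenever $f'/f\in t^{-N}R[[t]]$.

*Step 3: these translations.* Set $b_{j,m}=0$ for $m\ge N$. The additive polynomials $\psi_{j,n}=b_{j,n}^p-\tau b_{j,pn}$ with $n<N$ define an endomorphism $\psi$ of the group scheme $t^{-N}\mathfrak h[[t]]$. Their leading terms are $b_{j,n}^p$, so $K[b_{j,n}]$ is free over $K[\psi_{j,n}]$. Thus $\psi$ is faithfully flat, and $K[\psi_{j,n}]$ is the algebra of $\ker\psi$-invariants.

The Gram matrix $(h_i,h_j)$ is invertible over $\mathbb F_p$. So an $R$-point of $\ker\psi$ is a sum over simple $\alpha$ of elements $\varepsilon h_\alpha\omega$, where
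$$\omega=\sum_{n<N}\omega_nt^{-n-1},\qquad\omega_{pn}=\omega_n^p.$$
Here $\omega_n$ is nilpotent for $n>0$. After splitting $R$ into finitely many factors, $\omega_0$ is the class of an integer $m$.

Let $\mathrm{AH}$ be the Artin–Hasse exponential, which satisfies $x\,\mathrm{AH}'(x)/\mathrm{AH}(x)=\sum_{j\ge0}x^{p^j}$. Then $\omega=f'/f$ for
$$f=t^{m}\prod_{p\nmid n}\mathrm{AH}\big(-\omega_nt^{-n}/n\big)\in R((t))^\times.$$
By Step 2, $\chi_N(\zeta)$ is $\ker\psi$-invariant, so it lies in $K[\psi_{j,n}]$. Its leading term is therefore a $p$-th power. ∎

*Proof of (1).* Let $\zeta\in\widetilde U^{LG}$. By Proposition 6.1 and (5.1), subtracting a polynomial in the modes of the $D_i$ lowers the degree of $\zeta v_N$. The difference is again $LG$-invariant. By induction, $\zeta$ agrees on $v_N$ with a polynomial in these modes. This holds for every $N$ divisible by $p$, which gives the statement about $\widetilde U^{LG}$.

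Taking $N=0$ and $\zeta=v_{(-1)}$ for $v\in V^{JG}$ gives $V^{JG}=K[T^{(pn)}D_i]$. These generators are algebraically independent because their symbols are.

*Proof of (2).* Here $\lambda\ne0$ and $D_i=\lambda C_i+\iota(P_i)$. So Theorem B remains true with $D_i$ in place of $C_i$. This gives the statement about $Z$.

It also shows that $\mathfrak z(V)$ has a $\mathfrak z_p$-basis consisting of $JG$-invariant elements. Since $\mathfrak z_p$ is $JG$-stable, the same elements form a basis of $V^{JG}$ over $\mathfrak z_p^{JG}$. So multiplication $\mathfrak z_p\otimes_{\mathfrak z_p^{JG}}V^{JG}\to\mathfrak z(V)$ is an isomorphism.

*Proof of (3).* Here $\lambda=0$, so $D_i=\iota(P_i)\in\mathfrak z_p$. By (1), $V^{JG}\subset\mathfrak z_p$. By Theorem B, $C_i\notin\mathfrak z_p$. ∎

## References

[ATV] T. Arakawa, L. Topley, J. J. Villarreal, *The centre of the modular affine vertex algebra*, Adv. Math. 461 (2025), 110052; arXiv:2305.17765.

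[AW] T. Arakawa, W. Wang, *Modular affine vertex algebras and baby Wakimoto modules*, in: Lie algebras, Lie superalgebras, vertex algebras and related topics, Proc. Sympos. Pure Math. 92 (2016), 1–15; arXiv:1503.00395.

[De] M. Demazure, *Invariants symétriques entiers des groupes de Weyl et torsion*, Invent. Math. 21 (1973), 287–301.

[DL] G. Dhillon, I. Losev, *Affine Harish-Chandra center in positive characteristic*, arXiv:2609.23560 (2026).

[FF] B. Feigin, E. Frenkel, *Affine Kac–Moody algebras at the critical level and Gelfand–Dikii algebras*, Int. J. Mod. Phys. A 7, Suppl. 1A (1992), 197–215.

[Fr] E. Frenkel, *Langlands correspondence for loop groups*, Cambridge University Press, 2007.

[Ja] J. C. Jantzen, *Nilpotent orbits in representation theory*, in: Lie Theory, Progr. Math. 228, Birkhäuser, 2004, 1–211.

[Sk] S. Skryabin, *Invariants of finite group schemes*, J. London Math. Soc. 65 (2002), 339–360.
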